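\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[CR maps into the tube over the future light cone]{On CR maps from strictly pseudoconvex hypersurfaces into the tube over the future light cone}
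\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiter and Son classified the CR maps from the sphere in $\CC^2$ into the tube over the future light cone in $\CC^3$. We treat an arbitrary real-analytic strictly pseudoconvex source in $\CC^n$, $n\geqslant2$, with target the tube in $\CC^{n+1}$. A nonspherical source has at most one transversal CR map up to automorphisms of the target, apart from exceptions that we determine. They are real hypersurfaces in intersections of two quadrics, and a single homogeneous hypersurface in $\CC^2$, which has exactly three maps. For $n=2$, three is the largest possible number.
\end{abstract}
\maketitle

\section{Introduction}

A CR map into a homogeneous target can be composed with the automorphisms of the target, and it is a classical problem to decide whether the source has any further maps. For spherical targets in codimension one, Webster \cite{Web} proved rigidity when the dimension is large enough, whereas Faran \cite{Far} found four classes of maps from $\mathbb S^3$ to $\mathbb S^5$. Rigidity for nonspherical sources was developed further in \cite{EHZ1,EHZ2,EM}. These works rely on the Gauss equation for the Chern--Moser tensor, which is vacuous for three-dimensional sources. Embeddings of such sources into hyperquadrics were studied by Porter \cite{Por}.

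The basic Levi-degenerate homogeneous target is the \emph{tube over the future light cone}
\[
\cT=\{Z\in\CC^{n+1}: q(\Im Z)=0,\ \Im Z_0>0\},\qquad q(Z)=Z_0^2-Z_1^2-\dots-Z_n^2 .
\]
It is locally equivalent to the smooth boundary part of Cartan's domain $D^{\mathrm{IV}}_{n+1}$. Up to automorphisms of source and target, the sphere in $\CC^n$ has four transversal CR maps into $\cT$ for $n=2$ (Reiter--Son \cite{RS1}), three for $n=3$ (Reiter--Son \cite{RS2}), and two for $n\geqslant4$ (Xiao--Yuan \cite{XY}). Hyperquadric sources are considered in \cite{HRS}. All these proofs use the large automorphism group of the source. The purpose of this paper is to remove the assumption that the source is spherical.

We work in the projective model. Let $B$ be the symmetric bilinear form on $V=\CC^{n+3}$ with $B(X,X)=q(Z)-ss'$ for $X=(s,Z,s')$. It is real of signature $(2,n+1)$. Put
\[
Q=\{B(X,X)=0\}\subset\PP(V),\qquad \cR=\{[X]\in Q: B(X,\bar X)=0,\ X\wedge\bar X\neq0\}.
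\]
The map $Z\mapsto[1,Z,q(Z)]$ identifies $\cT$ with an open subset of $\cR$. The local CR automorphisms of $\cR$ come from $O(2,n+1)$, see \cite{KZ,FK}.

\begin{defn}
Two CR maps $H,\tilde H\colon M\to\cR$ are \emph{congruent} if $\tilde H=\psi\circ H$ for some $\psi\in O(2,n+1)$. For a germ $M$, let $\cN(M)$ be the number of congruence classes of CR transversal maps $M\to\cR$ of class $C^2$. A map is \emph{full} if its image lies in no hyperplane of $\PP(V)$.
\end{defn}

Two constructions produce non-congruent maps. Call a linear operator $U$ on $V$ \emph{admissible} if it is self-adjoint for $B$ and $U\bar U=1$, and put $Q_U=\{B(UX,X)=0\}$. For admissible $U$ there is a linear map $S_U$ that preserves the Hermitian form $B(X,\bar X)$ and sends $Q_U$ onto $Q$ (Lemma~\ref{lem:pencil}). So a transversal map $H$ with values in $Q_U$ has a companion $S_U\circ H$. We call $U$ \emph{quadratic} if $1,U,U^2$ are linearly dependent.

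The second construction is sporadic. Let
\[
M_*=\{(\alpha,\beta)\in\CC^2:\ \Im\alpha>0,\ \ 4\Im\alpha\,\Im\beta+3|\alpha-\bar\beta|^2=0\}.
\]
The equation says that $\alpha$ and $\bar\beta$ have hyperbolic distance $\log3$ in the upper half-plane, so $M_*$ is one of Cartan's homogeneous hypersurfaces \cite{Car}. Identify $(\CC^3,q)$ with the symmetric $2\times2$ matrices and the determinant. Then $M_*$ is sent into $\cT$ by
\begin{gather*}
J_1(\alpha,\beta)=\begin{pmatrix}3\alpha+\beta&\sqrt3\,\alpha(\alpha+\beta)\\ \sqrt3\,\alpha(\alpha+\beta)&\alpha^2(\alpha+3\beta)\end{pmatrix},\qquad J_2(\alpha,\beta)=-J_1(\beta,\alpha),\\
J_3(\alpha,\beta)=\begin{pmatrix}e^{i\pi/3}(\alpha-\beta)&\alpha+\beta\\ \alpha+\beta&e^{-i\pi/3}(\alpha-\beta)\end{pmatrix}.
\end{gather*}

\begin{thm}\label{thm:main}
Let $M$ be a germ of a real-analytic strictly pseudoconvex hypersurface in $\CC^n$, $n\geqslant2$.
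\begin{enumerate}[(a)]
\item A CR map $M\to\cR$ of class $C^2$ either is real-analytic and everywhere transversal, or takes values in a complex line.
\item If $M$ is not spherical, then $\cN(M)\leqslant1$, except in the following cases.
\begin{enumerate}[(i)]
\item $M$ has a full transversal map $H$ with values in $Q_U$, where $U$ is admissible and not quadratic. Then $\cN(M)=2$, and the classes are those of $H$ and $S_U\circ H$.
\item $M$ has a full transversal map with values in $Q_U$, where $U$ is admissible, quadratic and not scalar. Then $n\geqslant3$ and $\cN(M)=\infty$.
\item $n=2$ and $M$ is equivalent to a germ of $M_*$. Then $\cN(M)=3$, and the classes are those of $J_1,J_2,J_3$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
Together with \cite{RS1}, the theorem determines all CR maps into the five-dimensional tube from every real-analytic strictly pseudoconvex three-manifold, once a single transversal map is known. In every dimension, a source that is not equivalent to an algebraic hypersurface has at most one class. Case (i) occurs for all $n\geqslant2$ and case (ii) for all $n\geqslant4$ (Section~\ref{sec:ex}), so the bound $\cN(M)\leqslant3$ for $n=2$ has no analogue in high dimensions. In case (ii) we construct a one-parameter family of classes, but we do not prove that it contains all of them.
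\end{rem}

\begin{cor}\label{cor:proper}
Let $D\subset\CC^2$ be a domain whose boundary is real-analytic, strictly pseudoconvex and nonspherical near a point $o$. Up to automorphisms of $D^{\mathrm{IV}}_3$, there are at most three proper holomorphic maps $D\to D^{\mathrm{IV}}_3$ that extend $C^2$-smoothly to the boundary near $o$. There are at most two unless $\partial D$ is locally equivalent to $M_*$ at points arbitrarily close to $o$.
\end{cor}

Let us describe the proof, which uses neither normal forms nor computer algebra. As in \cite{XY}, we view $\cR$ inside a hyperquadric. Following Segre and Cartan, we encode $M$ by the differential equation of its Segre varieties. A map into $\cR$ realizes these varieties as sections of a hypersurface of $Q$ by light cones. Two non-congruent maps force the equation to be algebraic. We then compare the two pull-backs of $B(X,\bar X)$ as divisors on a projective variety. They agree unless an image is lightlike or some Segre varieties pass through the vertices of their cones. For $n=2$ we analyse these two phenomena by expanding the equation at the null directions, and this is where $M_*$ appears.

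Section~\ref{sec:prelim} treats a single map and proves part (a). Section~\ref{sec:pairs} studies pairs of maps. Part (b) and the corollary are proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}
Orthogonal complements refer to $B$, and $\langle\,\cdot\,\rangle$ denotes the linear span.

\subsection{Transversal maps}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Locally we may assume that $H$ takes values in $\cT$. By Lewy's theorem it extends holomorphically to one side of $M$, with values in the closed convex hull of $\cT$. Let $\lambda\geqslant0$ be a linear functional supporting the light cone at $\Im H(o)$. By Hopf's lemma, either $H$ is transversal at $o$, or $\lambda(\Im H)\equiv0$ near $o$. In the second case $\Im H$ stays in a ray, so $H$ maps a neighbourhood of $o$ into a leaf of the Levi foliation, which lies in a complex line. Hence the set of non-transversal points is open and closed.

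Let $H$ be transversal, let $F$ be a CR lift of $H$ to $V$, and let $L_j$ be a frame of $T^{1,0}M$. Differentiating $B(F,F)=B(F,\bar F)=0$ gives $L_jF\in\langle F,\bar F\rangle^\perp$ and
\begin{equation}\label{eq:levi}
B(L_jF,\overline{L_kF})=B([L_j,\bar L_k]F,\bar F).
\end{equation}
The right-hand side is a nonzero multiple of the Levi form. So the $L_jF$ form a basis of $\langle F,\bar F\rangle^\perp/\langle F,\bar F\rangle$, on which the Hermitian form is negative definite. In particular the matrix $B(L_jF,L_kF)=-B(L_jL_kF,F)$ is invertible, and $F$, $L_jF$, $L_jL_kF$ span $\bar F^\perp/\langle\bar F\rangle$. Thus $H$ is $2$-nondegenerate at every point. By Lamel's reflection principle \cite{Lam}, a $k$-nondegenerate $C^k$ CR map between real-analytic hypersurfaces that extends holomorphically to one side is real-analytic. (On a dense open set, analyticity is also contained in \cite{KLX}.)
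\end{proof}

From now on all maps are transversal. We identify a map with a holomorphic lift $F\colon\Omega\to V$, where $\Omega\subset\CC^n$ is a neighbourhood of $M$. Congruence, fullness and inclusion in a quadric are preserved by analytic continuation, so we may move the base point to a general point of $M$. Put
\[
G(\xi)=\overline{F(\bar\xi)},\quad P(z,\xi)=B(F(z),G(\xi)),\quad g=B(dF,dF),\quad \bar g=B(dG,dG).
\]
Then $P$ is a defining function of the complexification $\cM_0$ of $M$. The \emph{Segre varieties} are $S_\xi=\{z:P(z,\xi)=0\}$, and we write $S^z=\{\xi:P(z,\xi)=0\}$. The proof above shows that $F$ is an immersion into $Q$, that $g$ is nondegenerate on $T_zS_\xi$, and that
\begin{equation}\label{eq:span}
F,\ G,\ dF,\ dG\ \text{ span } V .
\end{equation}

So $g$ has generic rank $n$ or $n-1$. We call $F$ \emph{regular} in the first case and \emph{lightlike} in the second. If $F$ is lightlike, take coordinates in which $\partial_0$ spans the radical of $g$, and put $F_0=\partial_0F$. Then $E:=\langle F,F_0\rangle=\langle F,dF\rangle^\perp$. Since $B(\partial_0F_0,\partial_jF)=-\frac12\partial_jB(F_0,F_0)=0$, we have $\partial_0F_0\in E$. Hence the image of $F$ is ruled by the lines $E$, which we call its \emph{rulings}, and its tangent space along $E$ is $E^\perp$.

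\subsection{Light cone sections}
For $X\in Q$ near $G(\xi)$, the \emph{light cone section} $\{z:B(F(z),X)=0\}$ is a hypersurface near $S_\xi$. In coordinates $z=(x,y)\in\CC^{n-1}\times\CC$ write it as $y=y(x)$, and put
\[
p=y_x,\qquad \Gamma=y_{xx},\qquad \pi=dy-p\,dx,\qquad \Pi=\ker\pi .
\]
Scale $X$ so that $B(X,dF)=\pi$. As $X\in F^\perp$ is isotropic, we have $X=X_0+hF$ with $h\in\CC$ and
\begin{equation}\label{eq:X0}
X_0=\begin{cases}dF(\pi^\sharp)+t\nu,\quad t^2=-g^*(\pi),& F\text{ regular},\\[2pt]
\pi_0N+dF(\pi^\sharp)+t\nu,\quad t=-g^*(\pi)/(2\pi_0),&F\text{ lightlike}.\end{cases}
\end{equation}
In the first line, $\nu\in\langle F,dF\rangle^\perp$ is a unit vector, $\pi^\sharp$ is the $g$-dual of $\pi$, and $g^*$ is the dual form. In the second, $\nu=F_0$ and $\pi_0=\pi(\partial_0)$, while $\sharp$ and $g^*$ refer to a complement $T'$ of the radical; $N$ is isotropic, orthogonal to $F$ and $dF(T')$, and $B(N,F_0)=1$.

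Differentiating $B(F(x,y(x)),X)=0$ twice gives
\begin{equation}\label{eq:second}
\Gamma=h\,g|_\Pi+b,\qquad b=-B(X_0,\partial^2F)|_\Pi .
\end{equation}
For fixed $z$, therefore, $X$ is a rational function of $(p,t,\Gamma)$. The map sending $X$ to the $2$-jet of its section at a fixed $x$ is a local biholomorphism onto the set of $2$-jets of the form \eqref{eq:second}.

If $n=2$, we differentiate once more. Write $c(x)=F(x,y(x))$ and $g=B(c',c')$. Since $B(c,c''')=-3B(c',c'')$, the equation $B(X,c''')=0$ becomes
\begin{equation}\label{eq:third}
y'''=\Phi(z,p,\Gamma)=\frac{3\,\partial_pg}{2g}\,\Gamma^2+\Phi^1\Gamma+\Phi^0,
\end{equation}
where $\Phi^0$ and $\Phi^1$ are rational in $p$ and $t$.

The $1$-jets of the Segre varieties fill an open set, so the Segre varieties satisfy an equation $\Gamma=\Gamma(z,p)$ that depends only on $M$. For $n=2$, $M$ is spherical if and only if $\Gamma(z,p)$ is a polynomial of degree at most three in $p$, see \cite{Car,Mer}. When two maps $F_1,F_2$ are considered, their data carry the indices $1,2$. We write $g_1\sim g_2$ if the two forms are proportional.

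\begin{lem}\label{lem:cong}
Two maps are congruent if $n=2$ and $\Phi_1=\Phi_2$, or if $n\geqslant3$ and $g_1\sim g_2$.
\end{lem}
\begin{proof}
We claim that the two maps have the same light cone sections. This is clear for $n=2$. For $n\geqslant3$, the two conditions $y_{xx}\in b_i+\CC g_i|_\Pi$ coincide, since the Segre varieties satisfy both. Write the condition as $y_{jk}=hg_{jk}+b_{jk}$. The symmetry of $y_{jkl}$ expresses $h_lg_{jk}-h_kg_{jl}$ through the $2$-jet. As $(g_{jk})$ has rank $n-1\geqslant2$, this determines $dh$. So a solution is determined by its $2$-jet at one point, and the claim follows.

We obtain a local biholomorphism $\Psi$ of $Q$ such that $B(F_1(z),X)=0$ if and only if $B(F_2(z),\Psi(X))=0$, and $\Psi\circ G_1=G_2$. As $z$ runs through the section of $X$, the hyperplanes $F_1(z)^\perp$ give an open set of null hyperplanes in $T_XQ$, and $d\Psi$ sends them to null hyperplanes. So $\Psi$ is conformal, and by Liouville's theorem it is induced by some $A\in O(n+3,\CC)$. Projectively, $F_2=AF_1$ and $G_2=AG_1$, and by conjugation the same holds for $\bar A$. Hence $A^{-1}\bar A$ is scalar on the span of $F_1$ and on the span of $G_1$. These spans intersect, and by \eqref{eq:span} their sum is $V$. Thus $\bar A=\pm A$, and the signature of $B$ excludes the minus sign.
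\end{proof}

\subsection{Maps into hyperplanes}
Let $F$ be regular and put $\II=B(\nu,\partial^2F)$. If $\II$ is a multiple of $g$, then $F$ is not full. Indeed, after adding a multiple of $F$ to $\nu$ we have $\II=0$. Then $d\nu$ is orthogonal to $F,dF,\nu$, so $d\nu=\omega F$ for a $1$-form $\omega$. Differentiating gives $\omega=0$, so $\nu$ is constant.

\begin{lem}\label{lem:hyp}
Let $M$ be nonspherical and suppose that $F$ is not full. Then
\[
\Gamma(z,p)=\Gamma_0+\kappa\,t\,g|_\Pi ,
\]
where $\Gamma_0$ is polynomial in $p$ and $\kappa=\kappa(z)\neq0$. If $n=2$, then $F$ is regular. Any two maps that are not full satisfy $g_1\sim g_2$.
\end{lem}
\begin{proof}
Let $F$ take values in $w^\perp$. By \eqref{eq:span}, $\bar w$ is not proportional to $w$, so $B(F,\bar w)\not\equiv0$. We may take $\nu=w$, at the cost of multiplying $t$ by a function of $z$. Then $b$ is polynomial in $p$. The equation $B(G,\bar w)=0$ shows that $h$ is the sum of a linear form in $\pi$ and $\kappa t$, where $\kappa=-B(w,\bar w)/B(F,\bar w)$. If $B(w,\bar w)=0$, the Hermitian form has rank $n+1$ on $w^\perp$. Then $F$ modulo $\bar w$ maps $M$ transversally into a sphere in $\PP^n$, which is excluded. This proves the formula.

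If $F$ is regular, $\Gamma(z,\cdot)$ is branched exactly along the quadric $g^*=0$. Let $F$ be lightlike. For $n=2$ we have $g|_\Pi\sim\pi_0^2$, so $\Gamma$ is cubic in $p$ and $M$ would be spherical. For $n\geqslant3$, $\Gamma(z,\cdot)$ is rational with a simple pole along $\pi_0=0$, and the residue $g^*(\pi)\,g|_\Pi$ vanishes exactly where $g^*(\pi)=0$. In each case $\Gamma$ determines $g$ up to a factor.
\end{proof}

\subsection{Maps into two quadrics}
We use Klein's theorem: every hypersurface of $Q$ is the complete intersection of $Q$ with a hypersurface of $\PP(V)$ \cite[Exercise II.6.5]{Har}. Suppose that a full map $F$ takes values in $Q_U$, with $U$ self-adjoint and not scalar. Then $Q\cap Q_U$ is reduced and irreducible, and the quadrics containing the image are the $Q_{a+bU}$. The vector $UF$ spans $\langle F,dF\rangle^\perp/\langle F\rangle$. Hence
\begin{equation}\label{eq:quadratic}
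F\text{ is lightlike}\iff B(U^2F,F)=0\iff U\text{ is quadratic}.
\end{equation}
For $n=2$, $U$ cannot be quadratic. Otherwise some $a+bU\neq0$ would have rank at most two, and $F$ would not be full.

We call a linear map \emph{unitary} if it preserves $B(X,\bar X)$.

\begin{lem}\label{lem:pencil}
The forms $B(SX,SX)$ with $S$ unitary are exactly the forms $B(UX,X)$ with $U$ admissible. Let $F$ be full with values in $Q_U$, where $U$ is admissible and not scalar. Then the maps $SF$ into $Q$ with $S$ unitary form exactly two congruence classes if $U$ is not quadratic, and infinitely many otherwise.
\end{lem}
\begin{proof}
Let $S^\dagger$ be the adjoint for $B$. If $S$ is unitary, then $\bar S^\dagger S=1$, so $U=S^\dagger S$ is admissible. Conversely, let $U$ be admissible. Then $X\mapsto\overline{UX}$ is an antilinear involution. On its fixed space $B(UX,X)$ equals $B(X,\bar X)$, so it is real of signature $(2,n+1)$. An isometry from this space to $\RR^{n+3}$ extends to the required map $S_U$.

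A unitary map preserving $Q$ is a scalar multiple of an element of $O(2,n+1)$. So the classes in question correspond to the points $[a:b]$ for which
\[
(a+bU)\overline{(a+bU)}=|a|^2+|b|^2+\bar abU+a\bar bU^{-1}
\]
is a positive scalar. If $U$ is not quadratic, this means $ab=0$. Otherwise $U^{-1}=cU+c'$, and conjugation gives $|c|=1$. Then $a=1$ and any small $b$ with $b+c\bar b=0$ will do.
\end{proof}

\section{Pairs of non-congruent maps}\label{sec:pairs}
In this section $M$ is nonspherical and $F_1,F_2$ are not congruent.

\begin{lem}\label{lem:alg}
For general $z$, let $K=\CC(p,t_1,t_2)$. If $n=2$, then $\Gamma(z,\cdot)$ has degree at most two over $K$. If $n\geqslant3$, then $h_1,h_2\in K$ on the Segre family. In both cases the image of $(F_1,F_2)$ lies in an algebraic variety of dimension $n$.
\end{lem}
\begin{proof}
For $n=2$, $\Gamma$ is a root of $\Phi_1-\Phi_2$, which is nonzero by Lemma~\ref{lem:cong}. For $n\geqslant3$, that lemma gives $g_1\not\sim g_2$. So $g_1|_\Pi$ and $g_2|_\Pi$ are independent for general $\Pi$, and we can solve $h_1g_1|_\Pi-h_2g_2|_\Pi=b_2-b_1$.

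Hence $(G_1,G_2)$ maps a general $S^z$ into an algebraic variety of dimension $n-1$ and of degree at most some fixed $d$. By conjugation, the same holds for $(F_1,F_2)$ and a general $S_\xi$. We finish with a standard dimension count (cf.\ \cite{Bos}). Infinitely many such $S_\xi$ pass through a general point $z_0$. Take a form of degree $k$ whose pull-back under $(F_1,F_2)$ vanishes at $z_0$ to order greater than $dk$. By B\'ezout's theorem it vanishes on each of these $S_\xi$, and so on $\Omega$. Thus the Zariski closure of the image has Hilbert function $O(k^n)$.
\end{proof}

Let $\cS$ be a smooth projective model of this Zariski closure and $\cS'$ its conjugate. We have generically finite morphisms $F_i\colon\cS\to Y_i\subset Q$ and $G_i\colon\cS'\to\bar Y_i\subset Q$, and we may regard $\Omega$ as an open subset of $\cS$. Let $\cM\subset\cS\times\cS'$ be the irreducible hypersurface containing $\cM_0$. It is invariant under the \emph{conjugation} $(z,\xi)\mapsto(\bar\xi,\bar z)$, and it is a reduced component of both divisors $P_i=0$.

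We fix a general $z\in\Omega$ and let $\cC$ be a component of the fibre over $z$ of the normalization of $\cM$. Unless stated otherwise, it is the component meeting $\cM_0$. On any component, $p,t_i,h_i,\Gamma$ are rational functions satisfying \eqref{eq:X0} and \eqref{eq:second}, with $G_i=X_{0,i}+h_iF_i(z)$. A point $\xi\in\cC$ is a \emph{vertex} of $F_i$ if $G_i(\xi)=F_i(z)$ in $Q$.

If a vertex exists, then $Y_i=\bar Y_i$, because $z$ is general. For the same reason $Y_i$ is smooth at $F_i(z)$, and $G_i\colon\cS'\to Y_i$ is a local biholomorphism at the vertex. Limits of secants of $Y_i$ through $F_i(z)$ are tangent to $Y_i$, so \eqref{eq:X0} gives:
\begin{equation}\label{eq:bounded}
\begin{gathered}
h_i\text{ is bounded near points where }t_i\neq0,\text{ if $F_i$ is regular,}\\
\text{and near points where }\pi_0\neq0,\text{ if $F_i$ is lightlike.}
\end{gathered}
\end{equation}
Here the coordinates are chosen so that $p$ is finite at the point considered.

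\begin{prop}\label{prop:regular}
Let $F_1,F_2$ be regular with $g_1\not\sim g_2$. If $n=2$, assume also that there are no vertices on any component $\cC$. Then both maps are full and, after rescaling, $F_2=SF_1$ with $S$ unitary.
\end{prop}
\begin{proof}
Write $\operatorname{div}P_i=\cM+R_i$. At a point of $\cM\cap R_i$ the differential of $P_i$ vanishes, so $G_i(\xi)\in\langle F_i,dF_i\rangle^\perp=\langle F_i,\nu_i\rangle$. As $G_i(\xi)$ is isotropic, $\xi$ is a vertex. For general $z$ there are finitely many vertices, and none if $n=2$. But the intersection of the fibres $\cM_z$ and $(R_i)_z$ in $\cS'$ is empty or has dimension $n-2$. So it is empty.

Suppose that a component $R$ of $R_i$ dominates both $\cS$ and $\cS'$. Through a general point of $\cS'$ pass a fibre $R_{z'}$ and fibres $\cM_{z''}$ with varying tangent hyperplanes. So some $R_{z'}$ and $\cM_{z''}$ meet transversally at a point, and this persists for general $(z',z'')$. The components of both general fibres move, so they have none in common. Hence $R_{z'}\cdot\cM_{z''}\cdot\Lambda^{n-2}>0$ for an ample class $\Lambda$. This number does not depend on the general points $z',z''$, and it is zero for $z'=z''$, a contradiction.

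So $R_1$ and $R_2$ are sums of divisors pulled back from $\cS$ and from $\cS'$. Therefore $P_1=a(z)a'(\xi)P_2$ locally. Both $P_i$ are real and have negative Levi form on $M$ by \eqref{eq:levi}. So we may take $a'=\bar a$, and after rescaling $P_1=P_2$. The Hermitian rank of $P_i$ is $n+3$ exactly when $F_i$ is full. By Lemma~\ref{lem:hyp} one of the maps is full, hence both are. Then $P_1=P_2$ gives $F_2=SF_1$ with $S$ unitary.
\end{proof}

\begin{lem}\label{lem:degree}
Let $F=F_i$ be lightlike and $Y=Y_i$. The function field of $G(\cC)$ has degree $\frac12\deg Y-\varepsilon$ over $\CC(p)$, where $\varepsilon=1$ if $Y=\bar Y$ and $\varepsilon=0$ otherwise.
\end{lem}
\begin{proof}
By \eqref{eq:X0}, $p$ is a birational coordinate on the quadric $Q_z$ of lines in $Q$ through $F(z)$. So we must count the points of $G(\cC)$ other than $F(z)$ on a general line $\ell\in Q_z$. By Klein's theorem $\ell\cdot\bar Y=\frac12\deg Y$, and the point $F(z)$ contributes $\varepsilon$.

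No component $W$ of $\bar Y\cap F(z)^\perp$ is independent of $z$, since the span of $Y$ has codimension at most one. So a general point of $W$ is a general point of $\bar Y$, and lies on a ruling $\bar E$. Suppose that $W$ is a union of rulings. Then $F(z)\in\bar E^\perp$. Either $F(z)\in\bar E$, or the tangent space of $W$ is $\bar E^\perp\cap F(z)^\perp$. In both cases the tangent spaces of $W$ contain $F(z)$, so $W$ does not dominate $Q_z$.

A general ruling meets the hyperplane $F(z)^\perp$ once, so exactly one component is not a union of rulings. It is $G(\cC)$, because $\bar g$ is nondegenerate on $S^z$. At its general point $F(z)\notin\bar E^\perp$, so $\ell$ meets $\bar Y$ transversally there.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and its corollary}\label{sec:proof}
In Sections~\ref{ssec:high} and~\ref{ssec:two} we keep the assumptions and notation of Section~\ref{sec:pairs}.

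\subsection{Case 1: $n\geqslant3$}\label{ssec:high}
Here $g_1\not\sim g_2$, so Proposition~\ref{prop:regular} applies if both maps are regular.

\begin{prop}\label{prop:high}
If one of the two maps is lightlike, then both are, and $M$ is as in case (ii) of Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
Suppose that $F_1$ is regular and $F_2$ is lightlike. By Lemma~\ref{lem:alg}, $h_1$ and $h_2$ are rational on the smooth quadric $t_1^2=-g_1^*(\pi)$. By \eqref{eq:bounded}, $h_1$ can have a pole only along the irreducible divisor $t_1=0$. At a general point of this divisor $\pi_0\neq0$, so $h_2$, and hence $\Gamma$, is regular there. Since $g_1|_\Pi\neq0$, \eqref{eq:second} shows that $h_1$ is regular there too. So $h_1$ is a linear form in $(\pi,t_1)$, and $G_1(S^z)$ spans a subspace of dimension $n+1$.

By conjugation, the same holds for $F_1(S_\xi)$. Therefore the second derivatives of $c(x)=F_1(x,y(x))$ span one dimension modulo $\langle c,dc\rangle$. Pairing them with $F_1$ and with $\nu_1$ shows that $\II_1|_\Pi$ is a multiple of $g_1|_\Pi$. This holds for an open set of hyperplanes $\Pi$, so $\II_1$ is a multiple of $g_1$, and $F_1$ is not full. By Lemma~\ref{lem:hyp},
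\[
\Gamma_0+\kappa t_1g_1|_\Pi=h_2g_2|_\Pi+b_2,\qquad\kappa\neq0 .
\]
Taking the parts that are odd in $t_1$ gives $g_1|_\Pi\sim g_2|_\Pi$, hence $g_1\sim g_2$, a contradiction.

So both maps are lightlike and $K=\CC(p)$. By Lemma~\ref{lem:hyp} one of them is full; call its image variety $Y$. Lemma~\ref{lem:degree} gives $\deg Y=2+2\varepsilon$. Hence $Y=\bar Y=Q\cap Q_A$ for a real self-adjoint operator $A$, which is quadratic by \eqref{eq:quadratic}. For large real $s$, the operator $U=(A+is)(A-is)^{-1}$ is admissible, not scalar, and lies in $\langle1,A\rangle$. So $U$ is quadratic and $Y\subset Q_U$.
\end{proof}

\subsection{Case 2: $n=2$}\label{ssec:two}
Now $\cC$ is a compact Riemann surface and $p$ is nonconstant on it.

Let $F$ be one of the two maps, and suppose that it is regular. Choose coordinates whose coordinate lines are null for $g$, and scale $F$ so that $B(F_x,F_y)=1$. Then all second derivatives of $F$ are orthogonal to $F_x$ and $F_y$, and all third derivatives are orthogonal to $F$. Choose $\nu\perp F_{xy}$ and put $m=B(\nu,F_{xx})$, $m'=B(\nu,F_{yy})$. Formulas \eqref{eq:X0}--\eqref{eq:third} become
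\begin{gather}
G=F_x-pF_y+t\nu+hF,\qquad t^2=2p,\qquad \Gamma=t^2h-t(m+m'p^2),\label{eq:null}\\
\Phi=\frac{3}{2p}\,\Gamma^2+\frac{3(m-m'p^2)}{t}\,\Gamma+\Phi^0(z,t).\label{eq:Phi}
\end{gather}
The null directions are $p=0$ and $p=\infty$, and they are exchanged by interchanging $x$ and $y$.

\begin{lem}\label{lem:null}
Let $\cC$ be any component and $\xi\in\cC$, with $p(\xi)$ finite.
\begin{enumerate}[(a)]
\item If $\xi$ is a vertex, then $p(\xi)=0$, $m\neq0$, $t$ is a local parameter at $\xi$, and $\Gamma=-\frac12mt+O(t^2)$. Moreover $\cC\to\cS'$ is an immersion at $\xi$, with $\bar g$-null tangent.
\item If $\xi$ is not a vertex, then $\bar g$ restricts to a nonzero multiple of $dt^2$ on $\cC$ near $\xi$. If moreover $p(\xi)=0$, then $\Gamma=-mt+O(t^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (b), $h$ is finite and $dG=(\nu-tF_y)\,dt+F\,dh$, so both claims follow from \eqref{eq:null}.

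In (a), we can write $G=F(z+(\sigma,\tau))$ projectively, where $(\sigma,\tau)$ are coordinates on $\cS'$ centred at $\xi$. Then $\cC$ is a branch of the nodal curve
\[
B\bigl(F(z),F(z+(\sigma,\tau))\bigr)=-\sigma\tau+O(3)=0.
\]
As $p(\xi)$ is finite, it is the branch $\tau=O(\sigma^2)$, which has null tangent. Along it, the components of $F(z+(\sigma,\tau))$ along $F$, $F_x$ and $\nu$ are $1+O(\sigma)$, $\sigma+O(\sigma^2)$ and $\frac12m\sigma^2+O(\sigma^3)$. Hence $t=\frac12m\sigma+O(\sigma^2)$ and $h=\sigma^{-1}+O(1)$.

If $m(z)=0$ at our general point, then $m\equiv0$. In that case $F_{xx}\in\langle F\rangle$ and the branch is a line, on which $p\equiv0$. This is impossible. So $m\neq0$, and $h=m/(2t)+O(1)$ gives the expansion of $\Gamma$.
\end{proof}

\begin{prop}\label{prop:novertex}
If $F_1$ and $F_2$ are regular, then $g_1\not\sim g_2$ and there are no vertices.
\end{prop}
\begin{proof}
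Suppose that $g_1\sim g_2$. Use the same coordinates for both maps, and choose the sign of $\nu_2$ so that $t_1=t_2=t$ on $\cC$. Take $\xi\in\cC$ with $t(\xi)=0$. If $\xi$ were a vertex of exactly one map, then by Lemma~\ref{lem:null} the tangent of $\cC$ would be null for exactly one of the proportional forms $\bar g_1,\bar g_2$. So $\xi$ is a vertex of both maps or of neither, and the expansions of $\Gamma$ give $m_1=m_2$. Likewise $m_1'=m_2'$. By \eqref{eq:Phi}, $\Phi_1-\Phi_2$ does not depend on $\Gamma$. It vanishes at $\Gamma(z,p)$, so it is zero, contrary to Lemma~\ref{lem:cong}.

Now suppose that $F_1$ has a vertex $\xi$ on some component $\cC$. It lies on a prime divisor $\Delta$ of the normalization of $\cM$ along which $F_1=G_1$. This divisor dominates both $\cS$ and $\cS'$. The slope at $\xi$ is $g_1$-null, and we claim that we may assume it is also $g_2$-null. If it is not, then $\xi$ is not a vertex of $F_2$. Since $p$ is ramified at $\xi$, we have $dt_2=0$ there. So the tangent of $\cC$ is null for both $\bar g_1$ and $\bar g_2$, and replacing $\Delta$ by its conjugate proves the claim.

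Thus the two maps have null coordinates $(x_1,y)$ and $(x_2,y)$ with a common function $y$, and $p_1(\xi)=0$. Write $dx_2=a\,dx_1+a'dy$. Then $a\neq0$, and $a'\neq0$ because $g_1\not\sim g_2$. We have $p_2=p_1/(a+a'p_1)$. Near any point of $\cC$ with $p_1=0$, the values of $\Gamma$ in the two coordinate systems are related by $\Gamma_{(2)}=a^{-2}\Gamma_{(1)}+O(p_1)$. Since $m_1\neq0$, Lemma~\ref{lem:null} shows that $m_2\neq0$ and that
\[
\frac{t_2}{t_1}\in\frac{m_1}{a^2m_2}\cdot\Bigl\{\frac12,\,1,\,2\Bigr\}
\]
at \emph{every} such point. On the other hand, $(t_2/t_1)^2=1/(a+a'p_1)$. So $t_2/t_1$ is nonconstant on $\cC$, and it takes both values $\pm a^{-1/2}$ at points with $p_1=0$. The set above contains no pair of opposite numbers, a contradiction.
\end{proof}

We turn to lightlike maps.

\begin{lem}\label{lem:light}
If one of the maps is lightlike, then $\Gamma-\Gamma(\xi)=O(p-p(\xi))$ at every point $\xi\in\cC$ at which $p$ is finite.
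\end{lem}
\begin{proof}
The statement does not depend on the coordinates. Let $F$ be the lightlike map. Choose coordinates in which the rulings are $y=\text{const}$ and $p(\xi)$ is finite, and scale $F$ so that $g=dy^2$. The second derivatives of $F$ are again orthogonal to $F_x$ and $F_y$. With $\tilde h=ph$, formulas \eqref{eq:X0} and \eqref{eq:second} read
\[
2pG=F_x+2pF_y-2p^2N+2\tilde hF,\qquad \Gamma=p\bigl(\tilde h+B(N,F_{xx}+2pF_{xy}+p^2F_{yy})\bigr).
\]
For $z'$ near $z$, the function $B(F(z),F(z'))$ vanishes to second order along the ruling through $z$, and its Hessian at $z$ is $-dy^2$. So its zero set near $z$ is that ruling, on which $p\equiv0$. Hence there are no vertices, and $\tilde h$ is finite at $\xi$. This settles the case $p(\xi)=0$.

Let $p(\xi)\neq0$, and suppose that $d\tilde h/dp$ has a pole at $\xi$. Then the tangent line of $G(\cC)$ at $\xi$ passes through $F(z)$. The ruling $\bar E$ of $\bar Y$ through $G$ extends holomorphically to all points of $\cC$, and the tangent lines lie in $\bar E^\perp$. As $n=2$, we have $\bar E^\perp\cap Q=\bar E$, so $F(z)\in\bar E(\xi)$. Then $Y=\bar Y$, and $\bar E(\xi)$ is the ruling $\langle F,F_x\rangle$, the only line of $Y$ through $F(z)$. But $G(\xi)\in\langle F,F_x\rangle$ means $p(\xi)=0$, a contradiction.
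\end{proof}

Before the next step we verify the properties of $M_*$. Put
\[
P_*=(\alpha-\alpha')(\beta-\beta')+3(\alpha-\beta')(\beta-\alpha').
\]
For $(\alpha',\beta')=(\bar\alpha,\bar\beta)$ this is $-(4\Im\alpha\Im\beta+3|\alpha-\bar\beta|^2)$. Expanding the determinants gives
\begin{equation}\label{eq:J}
\det\bigl(J_1(\alpha,\beta)-J_1(\alpha',\beta')\bigr)=(\alpha-\alpha')^2P_*,\qquad
\det\bigl(J_3(\alpha,\beta)-\bar J_3(\alpha',\beta')\bigr)=-P_*,
\end{equation}
where $\bar J_3$ has the conjugate coefficients. The group $SL(2,\RR)$ acts transitively on $M_*$. At the point $(i,-i/3)$, both $\partial_\alpha P_*$ and $\partial_\beta P_*$ are nonzero, and each $\Im J_k$ is positive semidefinite of rank one. So the $J_k$ map $M_*$ transversally into $\cT$.

The forms $g$ of $J_1,J_2,J_3$ are proportional to $d\alpha^2$, $d\beta^2$ and $d\alpha\,d\beta$. So the three maps are pairwise non-congruent. The complex tangent of $M_*$ is not null for these forms, so $M_*$ is strictly pseudoconvex by \eqref{eq:levi}. The map $J_3$ is not full. The components of $[1,J_1,\det J_1]$ are real multiples of the coefficients of the quartic $(T-\alpha)^3(T-\beta)$, so $J_1$ is full. In these coordinates $B$ is a multiple of the $SL_2$-invariant form on binary quartics. None of the four maps in \cite{RS1} is full, so $M_*$ is nonspherical.

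\begin{prop}\label{prop:star}
Let $F_2$ be lightlike. Then $F_1$, if regular, is not full. Moreover, $F_2$ is congruent to $J_1\circ\varphi$ for a local CR diffeomorphism $\varphi\colon M\to M_*$.
\end{prop}
\begin{proof}
Let $F_1$ be regular. At a point of $\cC$ with $t_1=0$, Lemmas~\ref{lem:null} and~\ref{lem:light} give $m_1=0$. Likewise $m_1'=0$, so $F_1$ is not full. By Lemma~\ref{lem:hyp}, $\Gamma$ then has degree two over $\CC(p)$. If $F_1$ is lightlike, this degree is at most two by Lemma~\ref{lem:alg}. The function field of $G_2(\cC)$ is $\CC(p,\Gamma)$, so Lemma~\ref{lem:degree} gives
\[
\deg Y\leqslant4+2\varepsilon,\qquad Y:=Y_2 .
\]

The tangent plane of $Y$ is constant along the rulings, so $Y$ is a cone or a tangent developable. A cone in $Q$ lies in a hyperplane, but $F_2$ is full by Lemma~\ref{lem:hyp}. So $Y$ is the tangent developable of a curve $\gamma$ that spans $\PP^4$. A general point of $Y$ lies on a single ruling, so $\deg Y$ is the degree of the curve of tangent lines in the Pl\"ucker embedding.

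At a point of $\gamma$ with vanishing sequence $a_0<\dots<a_4$, one Pl\"ucker coordinate of this curve vanishes to order $a_3+a_4-a_0-a_1\geqslant6$. Hence $\deg Y=6$, $\varepsilon=1$, and $\gamma$ has no inflection points. A curve of degree $d$ and genus $\mathsf g$ spanning $\PP^4$ has $5d+20(\mathsf g-1)$ inflection points, counted with weights. So $\gamma$ is a rational normal quartic.

We can therefore identify $V$ with the binary quartics, so that $Y$ consists of those with a triple root. A sextic surface spanning $\PP^4$ lies on at most one quadric, so $B$ is a multiple of the invariant form. Complex conjugation preserves $Y$ and its singular curve $\gamma$, so it comes from an antiholomorphic involution of $\PP^1$. The antipodal involution would make the Hermitian form definite. So the involution is the standard one, and $Y$ is congruent to the closure of the image of $J_1$.

The surface $Y$ is unibranch and singular along $\gamma$, so the immersion $F_2$ avoids $\gamma$. Hence, near any point of $M$, it factors through $J_1$ after a real M\"obius transformation of the roots. By \eqref{eq:J} and transversality, the image of $M$ satisfies $P_*=0$ and $\Im\alpha\neq0$. Applying $(\alpha,\beta)\mapsto(-\alpha,-\beta)$ if necessary, we arrive in $M_*$.
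\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Let $M$ be nonspherical, with two non-congruent maps. If both are regular, Propositions~\ref{prop:regular} and~\ref{prop:novertex} give $F_2=SF_1$ with $F_1$ full and $S$ unitary. Then $F_1$ takes values in $Q_U$ for the admissible operator $U=S^\dagger S$. This operator is not scalar, and by \eqref{eq:quadratic} it is not quadratic. This is case (i). If one map is lightlike, Propositions~\ref{prop:high} and~\ref{prop:star} give case (ii) or (iii). It remains to count the classes.

In case (i), the map $H$ is full, and it is regular by \eqref{eq:quadratic}. By Propositions~\ref{prop:high} and~\ref{prop:star}, every other map is regular. So every map is congruent to $S\circ H$ for some unitary $S$, and Lemma~\ref{lem:pencil} gives exactly two classes. In case (ii), the same lemma gives infinitely many classes, and $n\geqslant3$ by the remark after \eqref{eq:quadratic}.

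In case (iii), Lemma~\ref{lem:hyp} applied to $J_3$ shows that $\Gamma(z,\cdot)$ is branched exactly at the directions $d\alpha=0$ and $d\beta=0$. Let $F$ be any map from a germ of $M_*$.

If $F$ is regular, it is not congruent to $J_1$, so it is not full by Proposition~\ref{prop:star}. Then its form $g$ is proportional to that of $J_3$ by Lemma~\ref{lem:hyp}. So $F$ is congruent to $J_3$ by Proposition~\ref{prop:novertex}.

If $F$ is lightlike, it is not congruent to $J_3$, so it is congruent to $J_1\circ\varphi$. The map $\varphi$ preserves the pair of branch directions. Hence $F$ has the same form $g$ as $J_k$, up to a factor, for $k=1$ or $k=2$. By \eqref{eq:third}, the difference of the two functions $\Phi$ has degree at most one in $\Gamma$, with coefficients rational in $p$. It vanishes at the irrational function $\Gamma(z,p)$, so it is zero. By Lemma~\ref{lem:cong}, $F$ is congruent to $J_k$. \qed

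\subsection{Proof of Corollary~\ref{cor:proper}}
The domain $D^{\mathrm{IV}}_3$ is a component of $\{B(X,\bar X)>0\}\subset Q$. Its boundary consists of a component of $\cR$ and the real points of $Q$. Let $H$ be a map as in the corollary. If an open piece of $\partial D$ were mapped to real points, then $H$ would be constant. If an open piece were mapped non-transversally into $\cR$, then by boundary uniqueness $H(D)$ would lie in a line on which $B(X,\bar X)=0$. Both are impossible.

So $H$ is a transversal map into $\cR$ on a dense open subset of $\partial D$ near $o$. Given finitely many maps, apply Theorem~\ref{thm:main} at a common point of these subsets. A congruence between two of the maps holds on all of $D$. It therefore preserves the component $D^{\mathrm{IV}}_3$ and is an automorphism of it. \qed

\section{Examples}\label{sec:ex}

\begin{example}
Let $n=2$ and write $B(X,X)=X_1^2+X_2^2-X_3^2-X_4^2-X_5^2$. For $a=e^{\pm i\pi/3}$ and $b=a-1=a^2$ put
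\[
F_a(\zeta,\eta)=\bigl(\sqrt a\cos\zeta,\ \sqrt a\sin\zeta,\ \sqrt b\cos\eta,\ \sqrt b\sin\eta,\ 1\bigr).
\]
Then $B(F_a,F_a)=0$ and $B(F_a,\bar F_a)=\cosh(2\Im\zeta)-\cosh(2\Im\eta)-1$. So both maps send the tube
\[
\cosh(2\Im\zeta)=1+\cosh(2\Im\eta)
\]
transversally into $\cR$. This tube is strictly pseudoconvex near $\Im\eta=0$. It is nonspherical by \cite{RS1}, because the maps are full. The two maps differ by a diagonal unitary map $S$, and $U=S^2$ has three distinct eigenvalues. This is case (i), so they represent all transversal CR maps from this tube.
\end{example}

\begin{example}
Let $n\geqslant3$, and split $V=V_1\oplus V_2$ orthogonally into real subspaces of signatures $(2,1)$ and $(0,n)$. Put $Y=\{B(X_1,X_1)=B(X_2,X_2)=0\}$. Parametrize the conic in $V_1$ by $s$ so that $B(X_1,\bar X_1)=(1-|s|^2)^2$. Then $Y\cap\cR$ contains the strictly pseudoconvex hypersurface
\[
M=\{(s,X_2):|s|<1,\ |X_2|=1-|s|^2\}\subset Y .
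\]
The maps $(X_1,X_2)\mapsto(X_1,e^{i\theta}X_2)$, $0\leqslant\theta<\pi$, are full and pairwise non-congruent.

For $n=3$, $M$ is spherical and we recover the non-isometric quadratic map of \cite{RS2}. For $n\geqslant4$, the maps from the sphere in \cite{XY} are not full. So $M$ is nonspherical and belongs to case (ii).

Finally, write $Y=Q\cap Q_U$ with $U=1$ on $V_1$ and $U=-1$ on $V_2$. Perturb $U$ to a diagonal operator with distinct eigenvalues of modulus one. Near a point of $M$, the perturbed intersection meets $\cR$ transversally in a strictly pseudoconvex hypersurface, whose inclusion is full and regular. No map from the sphere in \cite{RS2,XY} has both properties. This gives case (i) for every $n\geqslant3$.
\end{example}

\end{document}
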